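\documentclass[12pt]{iopart}
\usepackage{iopams}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\vM}{\boldsymbol{M}}
\newcommand{\vp}{\boldsymbol{p}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vn}{\boldsymbol{n}}

\begin{document}

\title[Which Poisson brackets reduce to $e(3)$?]{Chaplygin's reducing multiplier and the characterisation of the $e(3)$-bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the five-dimensional Poisson manifolds that are fibred over a line by symplectic leaves diffeomorphic to $T^*S^2$ and are convex at infinity. The only invariant is the symplectic area as a function of the leaf. This gives a necessary and sufficient condition for an arbitrary bracket to be isomorphic to the $e(3)$-bracket on the level $\bgamma^2=1$, which corrects and extends a theorem of Bolsinov, Borisov and Mamaev. We also prove a converse of the reducing multiplier theorem. As an application, we find exactly when the Borisov\,--\,Mamaev\,--\,Fedorov system with distinct moments of inertia is conformally Hamiltonian with a bracket of rank 4.
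\end{abstract}

\section*{Introduction}

Chaplygin's reducing multiplier theorem~\cite{chaplygin} turns certain nonholonomic systems into Hamiltonian ones by a change of time. For a ball rolling on a plane, the corresponding Poisson bracket was found in~\cite{bm}. Bolsinov, Borisov and Mamaev~\cite{bbm} included it in a family $\PP_{g,f}$ of brackets linear in the momenta. Their main theorem \cite[Theorem~3]{bbm} asserts that on the level $\bgamma^2=1$ each of these is isomorphic to the Lie\,--\,Poisson bracket of $e(3)$. They asked whether this remains true for other linear Casimir functions, and whether their method applies to a ball rolling on a sphere (the BMF system).

The closest related results are those of Tsiganov~\cite{ts1,ts2}, who reduced several particular brackets to $e(3)$ by explicit formulae. In~\cite{ts1} he also wrote the BMF system in conformally Hamiltonian form, with a multiplier that is singular for some values of the parameters. Brackets with linear Casimir functions, and their leaves, were later described for a wide class of nonholonomic systems in~\cite{gnm,bmt}.

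In this paper we determine which Poisson structures reduce to $e(3)$, assuming nothing about the form of the bracket. The answer is part of a complete classification (Theorem~\ref{main}). It shows, in particular, that the theorem of~\cite{bbm} fails without one additional condition. For brackets affine in the momenta the classification is elementary (Theorem~\ref{affine}) and settles the question about Casimir functions. The general case uses four-dimensional symplectic topology. Theorems~\ref{converse} and~\ref{bmf} give the consequences for dynamics.

All objects are of class $C^\infty$. An isomorphism means an arbitrary Poisson diffeomorphism.

\section{The period function}

Let $\mathbf M$ and $\bGamma$ be the matrices of the operators $\vM\times{}$ and $\bgamma\times{}$. For a function $S$ on $\mathcal M=\RR^3(\vM)\times S^2(\bgamma)$, put
\[
\PP[S]=\left(\begin{array}{cc}\mathbf M-S\bGamma&\bGamma\\ \bGamma&0\end{array}\right).
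\]
Then $\PP[0]$ is the $e(3)$-bracket. The tensors $\PP[S]$ are exactly the bivectors that have the same blocks $\{\vM,\bgamma\}$ and $\{\bgamma,\bgamma\}$ as $\PP[0]$ and annihilate the differential of $C=(\vM,\bgamma)$. The brackets of~\cite{bbm} are
\begin{equation}\label{pgf}
\PP_{g,f}=g\,\PP[S],\qquad S=g^{-1}(f\bgamma-\nabla g,\vM),
\end{equation}
where $g(\bgamma)>0$ and $f(\bgamma)$ are arbitrary.

The variables $\vp=\bgamma\times\vM$, $\bgamma$ and $C$ identify $\mathcal M$ with $T^*S^2\times\RR$. Let $\theta=(\vp,d\bgamma)$, and let $\sigma$ be the area form of the unit sphere. With the convention $i_{\PP dH}\Omega=-dH$, the tensor $\PP[S]$ is inverse on the level $C=c$ to the form
\begin{equation}\label{leaf}
\Omega=d\theta+(c+S)\,\sigma .
\end{equation}
For $S=0$ this is the classical description of the orbits of $e(3)$ \cite{ns}. The extra term $-S\dot{\bgamma}$ in $\dot{\vM}$ adds $S\dot{\bgamma}\times\bgamma$ to $\dot{\vp}$, which is the Lorentz force of $S\sigma$. The Jacobi identity says that \eref{leaf} is closed, that is, $S$ depends only on $\bgamma$ and $C$.

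Write $O_a=(T^*S^2,\,d\theta+a\sigma)$. Every function $a:\RR\to\RR$ defines a \textit{normal form}
\[
\PP^a=\PP[a(C)-C],
\]
whose leaf $C=c$ is $O_{a(c)}$. The $e(3)$-bracket has $a(c)=c$. We recover $a$ as the \textit{period function}
\begin{equation}\label{period}
a(c)=\frac1{4\pi}\int_{\Sigma_c}\Omega_c ,
\end{equation}
where $\Omega_c$ is the symplectic form of the leaf and $\Sigma_c$ is a generator of its second homology, chosen continuously in $c$. The variation of symplectic area is a well-known Poisson invariant, see~\cite{cf}.

\begin{proposition}\label{inv}
The structures $\PP^a$ and $\PP^b$ are isomorphic if and only if $a=\pm\, b\circ\phi$ for a diffeomorphism $\phi$ of $\RR$. In particular, $\PP^a$ is isomorphic to the $e(3)$-bracket if and only if $a$ is a diffeomorphism of $\RR$.
\end{proposition}

{\bf Proof.} An isomorphism induces a diffeomorphism $\phi$ of the leaf spaces and preserves \eref{period} up to a common sign. Conversely, a change of the coordinate $C$ realises any $\phi$. The map $(\vp,\bgamma)\mapsto(-\vp,-\bgamma)$ preserves $\theta$ and reverses $\sigma$, so it realises the sign. $\blacksquare$

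\smallskip
{\bf Remark.} For $g=1$, $f=-1$ the bracket \eref{pgf} is $\PP[-C]$, whose period function is zero. We call it the \textit{exceptional bracket}. It is not isomorphic to the $e(3)$-bracket, so it is a counterexample to \cite[Theorem~3]{bbm} as stated. The proof there chooses a constant by an integral condition, and the resulting transformation is invertible only if that constant is non-zero.

\section{Reduction of brackets affine in the momenta}

We first consider brackets of the kind met in mechanics. No Casimir function is assumed to exist.

\begin{theorem}\label{affine}
Let $\PP$ be a Poisson structure on $\mathcal M$ such that $\{\gamma_i,\gamma_j\}=0$, the matrix $\{M_i,\gamma_j\}$ depends only on $\bgamma$ and has rank 2, and the $\{M_i,M_j\}$ have degree at most 1 in $\vM$. Then an invertible change $\vM\mapsto\mathbf A(\bgamma)\vM+\boldsymbol k(\bgamma)$ takes $\PP$ to $\PP^a$ with $a(c)=\kappa c+\kappa_0$.

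If $\kappa\ne0$, a further change of this kind gives the $e(3)$-bracket. If $\kappa=0$, then $\PP$ is the product $O_{\kappa_0}\times\RR$ and is not isomorphic to the $e(3)$-bracket. If the $\{M_i,M_j\}$ are linear in $\vM$, the changes are linear and $\kappa_0=0$.
\end{theorem}

{\bf Proof.} The block $\{\bgamma,\vM\}$ is a surjection $\RR^3\to T_{\bgamma}S^2$. Its kernel is a real line bundle over $S^2$, hence trivial. So a linear change of $\vM$ makes this block equal to $\bGamma$.

The functions commuting with all $\gamma_j$ are now exactly the functions of $\bgamma$ and $z=(\vM,\bgamma)$. By the Jacobi identity, the $\{M_i,z\}$ are among them. They are affine in $z$, and $\sum\gamma_i\{M_i,z\}=\{z,z\}=0$. Hence the kernel of $\PP$ is spanned by a form $dz+z\beta_1+\beta_0$, where $\beta_0,\beta_1$ are 1-forms on $S^2$. Its Frobenius condition reads
\[
d\beta_1=0,\qquad d\beta_0+\beta_1\wedge\beta_0=0 .
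\]
Thus $\beta_1=du$ and $e^u\beta_0=dw$ for some functions $u,w$ on $S^2$, and $e^uz+w$ is a Casimir function.

The change $\vM\mapsto\vM+(e^uz+w-z)\bgamma$ preserves the block $\bGamma$ and turns this Casimir function into $C=(\vM,\bgamma)$. The bracket is now $\PP[S]$, with $S(\bgamma,C)$ affine in $C$. Let $a(c)$ be the mean of $c+S$ over $S^2$. Then $(c+S)\sigma=a(c)\sigma+d\eta_c$, with $\eta_c$ affine in $c$. By \eref{leaf}, the shift $\vp\mapsto\vp+\eta_C$ gives $\PP^a$. (This step is the argument of~\cite{bbm}.)

If $\kappa\neq0$, take $a(C)$ as the new coordinate $C$. If $\kappa=0$, apply Proposition~\ref{inv}. For a linear bracket $\beta_0=0$, and we can take $w=0$ and $\eta_c$ linear in $c$. $\blacksquare$

\smallskip
{\bf Remark.} For a linear bracket, the rank at $\vM=0$ is twice the rank of $\{M_i,\gamma_j\}$. So a linear bracket reduces to $e(3)$ if and only if it has rank 4 everywhere and $\kappa\ne0$, whatever its Casimir function. This answers Question~2 of~\cite{bbm}. The linear case can also be read as an instance of the classification of transitive Lie algebroids~\cite{mackenzie}.
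\smallskip

Let us compute $\kappa$ for \eref{pgf}. Put $\rho=1/g$. Since $d\rho\wedge\theta=(\nabla\rho,\vM-c\bgamma)\sigma$, the symplectic form on the level $C=c$ is
\begin{equation}\label{flux}
\rho\,\Omega=d(\rho\theta)+c\,m\,\sigma,\qquad m=\rho+\rho^2f+(\bgamma,\nabla\rho).
\end{equation}
Hence \textit{$\PP_{g,f}$ is isomorphic to the $e(3)$-bracket if and only if $\kappa=\frac1{4\pi}\int m\,\sigma\ne0$.} The gyrostatic terms of \cite[Section~4]{bbm} only add a constant to the period function, so the same criterion holds for them.

\medskip
\textbf{The Chaplygin ball and the Veselova system.} For the ball, $f=0$ and $\rho=({\mathcal D}^{-1}-(\bgamma,\mathbf A\bgamma))^{-1/2}$, where the constant matrix ${\mathcal D}^{-1}\mathbf E-\mathbf A$ is positive definite. Thus $m=\rho^3/{\mathcal D}$. Let $\mathbf T=({\mathcal D}^{-1}\mathbf E-\mathbf A)^{1/2}$ and set
\begin{equation}\label{alg}
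\widetilde{\bgamma}=\frac{\mathbf T\bgamma}{|\mathbf T\bgamma|},\qquad
\widetilde{\vM}=\big(\mathbf T^{-1}(\bgamma\times\vM)\big)\times\widetilde{\bgamma}
+\frac{(\vM,\bgamma)}{{\mathcal D}\det\mathbf T}\,\widetilde{\bgamma}.
\end{equation}
Then $\widetilde\theta=\rho\theta$ and $\widetilde\sigma=\rho^3\det\mathbf T\,\sigma$, so \eref{flux} equals $d\widetilde\theta+\widetilde C\widetilde\sigma$. Therefore \eref{alg} is a global \textit{algebraic} isomorphism with the $e(3)$-bracket. The elliptic integrals met in~\cite{bbm} disappear once $\bgamma$ is allowed to change. The Veselova bracket is the same up to a change of parameters~\cite{bbm}.

\medskip
There is also a sharp criterion on the whole space, including the singular set $\bgamma=0$.

\begin{proposition}\label{six}
Let $g>0$ and $f$ be smooth on $\RR^3$. Let $\kappa(r)$ be the mean of $\rho+\bgamma^2\rho^2f+(\bgamma,\nabla\rho)$ over the sphere $|\bgamma|=r$. Then $\PP_{g,f}$ is isomorphic to the $e(3)$-bracket on $\RR^6$ if and only if $\kappa(r)\ne0$ for all $r>0$.
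\end{proposition}

{\bf Proof.} Rescaling $\bgamma$ in \eref{flux} shows that the leaf $|\bgamma|=r$, $C=c$ has period $c\kappa(r)/r$. For $e(3)$ this function of $(r,c)$ has no critical points, whereas a zero $r_0$ of $\kappa$ gives the critical point $(r_0,0)$. This proves necessity.

Conversely, choose a smooth $\boldsymbol w(\bgamma)$ with $\rho+(\boldsymbol w,\bgamma)=\rho(0)$. The invertible change $\vM\mapsto\rho\vM+C\boldsymbol w$ multiplies $C$ by $\rho(0)$ and takes the bracket to the form $\PP[\psi(\bgamma)C]$ for $\bgamma\ne0$. All the products $\psi\gamma_i\gamma_j$ are smooth on $\RR^3$, so $\psi$ is smooth by Hadamard's lemma.

For a field $\boldsymbol V(\bgamma)\perp\bgamma$, the change $\vM\mapsto\vM+C\boldsymbol V$ replaces $\psi$ by $\psi-\mathrm{div}\,\boldsymbol V$. Let $\mu$ be a compactly supported probability measure on $so(3)$ which $\exp$ maps to the Haar measure, and take
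\[
\boldsymbol V=-\int\!\!\int_0^1\psi(e^{s\xi}\bgamma)\,\xi\bgamma\;ds\,d\mu(\xi).
\]
Then $\psi-\mathrm{div}\,\boldsymbol V$ is the spherical mean $\overline\psi$, which is a Casimir function. Finally, $\vM\mapsto\vM+\overline\psi C\bgamma$ gives the $e(3)$-bracket. Comparing periods, we see that the determinant $1+\bgamma^2\overline\psi$ of this change equals $\kappa(|\bgamma|)/\rho(0)\ne0$. $\blacksquare$

\section{Generalisation to arbitrary brackets}

We now drop all assumptions on the form of the bracket, including $\{\gamma_i,\gamma_j\}=0$. Let $\PP$ be a Poisson structure of rank 4 on a five-dimensional manifold $N$. We call it \textit{convex} if the following two conditions hold.

\begin{enumerate}
\item Its leaves are the levels of a surjective submersion $C:N\to\RR$ and are diffeomorphic to $T^*S^2$.
\item There are a function $R\ge0$, with $(C,R):N\to\RR^2$ proper, and a vector field $Z$ on a neighbourhood of $\{R\ge1\}$ such that
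\[
Z(C)=0,\qquad Z(R)=2R,\qquad L_Z\PP=-\PP .
\]
\end{enumerate}

One may think of $R$ as a kinetic energy and of $Z$ as the scaling of large momenta. Condition (ii) is a leafwise version of convexity at infinity in the sense of~\cite{eg}. It imposes nothing on the region $R<1$.

The normal forms are convex. To see this, realise $O_a$ as the orbit $(\vM,\bgamma)=a$ of $e(3)$ and put $r=|\vM|$. The map $(\vM,\bgamma)\mapsto(\vM,\vp/|\vp|)$ identifies the domains $r>|a|$ in $O_a$ and in $O_0$. It is $SO(3)$-equivariant and preserves the momentum map $\vM$. Since the $SO(3)$-orbits have codimension one, it is symplectic. Hence
\begin{equation}\label{cone}
d\theta+a\sigma=d(r\alpha)\qquad\mbox{for } r>|a|,
\end{equation}
where $\alpha$ is the standard contact form on the unit cotangent bundle $\RR P^3$ of $S^2$. We can now take $Z=r\partial_r$ and $R=r^2/(1+a^2)$ on each leaf.

The main result is that there are no other convex structures.

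\begin{theorem}\label{main}
Every convex Poisson structure is isomorphic to the normal form $\PP^a$, where $a$ is its period function. Two convex structures are isomorphic if and only if their period functions agree up to sign and a diffeomorphism of $\RR$.

In particular, a Poisson manifold is isomorphic to the level $\bgamma^2=1$ of $e^*(3)$ if and only if it is convex and its period function is a diffeomorphism of $\RR$.
\end{theorem}

{\bf Remark.} Condition (ii) cannot be omitted. The domain $|\vp|<1$ with the $e(3)$-bracket satisfies (i) and has $a(c)=c$, but its leaves have finite volume.
\smallskip

Recall that a compact symplectic manifold has \textit{convex boundary} if near the boundary its form has a primitive that restricts to a positive contact form. Equivalently, the dual Liouville field points outwards. Attaching the cone over the boundary gives the \textit{completion}. Besides the standard stability and neighbourhood theorems \cite{ms,geiges}, we use the following results.

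\smallskip
(F1) A closed connected 3-manifold with fundamental group $\mathbb Z_2$ is diffeomorphic to $\RR P^3$ (Perelman, see~\cite{mt}). The convex boundary of a compact symplectic 4-manifold is tight (Eliashberg and Gromov, see~\cite{geiges}). Every tight contact structure on $\RR P^3$ is diffeomorphic to $\ker\alpha$ (Eliashberg, see~\cite{honda}).

(F2) A compact symplectic 4-manifold with convex boundary $(\RR P^3,r_0\alpha)$, $r_0>0$, which contains no symplectic sphere of square $-1$, is diffeomorphic to the disc bundle of $T^*S^2$. For a given $r_0$, it is determined up to symplectomorphism by the area of a generator of $H_2$ (McDuff \cite[Theorem~1.7]{mcduff}).

(F3) Let $F,F'$, with $F\cdot F'=1$, be the classes of the factors of a symplectic $S^2\times S^2$. Suppose that $F$ is represented by an embedded symplectic sphere and that its area does not exceed that of $F'$. Then, for every tame almost complex structure $J$, the $J$-holomorphic spheres of class $F$ form a smooth fibration, which depends smoothly on $J$ \cite{gromov,mcduff}.
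\smallskip

We first trivialise the structure at infinity, then identify each leaf, and finally glue these identifications together. A family of forms depending on $c$ will be called \textit{compactly supported} if, for $c$ in any bounded interval, the supports lie in one compact set.

\begin{lemma}\label{triv}
For a convex structure there is a diffeomorphism $N\cong W\times\RR$, taking $C$ to the projection, such that $\partial_c\Omega_c$ is compactly supported and $\Omega_c$ is constant on every interval on which the period function is constant.
\end{lemma}

{\bf Proof.} The restriction of $C$ to $\{R=1\}$ is a proper submersion, and $i_Z\Omega_c$ is a contact form on each fibre. By the theorems of Ehresmann and Gray, we can identify $\{R=1\}$ with $Y\times\RR$ so that these forms become $f_c\alpha_Y$, with $f_c>0$ and $\alpha_Y$ fixed. The flow of $Z$ then gives coordinates $(y,r,c)$ on $\{R\ge1\}$, where $y\in Y$ and $r=f_c\sqrt R$. In these coordinates $\Omega_c=d(r\alpha_Y)$.

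Extend $\partial_c$ from $\{R\ge2\}$ to a field $T$ on $N$ with $T(C)=1$. Along its trajectories $R$ stays bounded in finite time, so $T$ is complete. Its flow gives a trivialisation in which $\partial_c\Omega_c$ is compactly supported. In particular, the period function \eref{period} is well defined up to sign and is smooth.

For $W\cong T^*S^2$, the map $H^2_{\rm comp}(W;\RR)\to H^2(W;\RR)$ is an isomorphism. Hence
\[
\partial_c\Omega_c=a'(c)\,\eta+d\beta_c ,
\]
where $\eta$ is a fixed closed form with compact support and $\beta_c$ is a smooth compactly supported family. Let $\psi_c$ be the flow of the Moser field $X_c$ defined by $i_{X_c}\Omega_c=-\beta_c$. Then $\partial_c(\psi_c^*\Omega_c)=a'(c)\,\psi_c^*\eta$, as required. $\blacksquare$

\smallskip
The same proof applies to the completions of a smooth one-parameter family of compact manifolds with convex boundary, and it allows additional parameters. It gives the following statement.

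\smallskip
($*$) \textit{If these completions are diffeomorphic to $T^*S^2$ and their period is constant, they are identified with the initial one by a family of symplectomorphisms which starts at the identity and is smooth in all parameters.}

\begin{lemma}\label{oneleaf}
The leaf $C=c$ of a convex structure is symplectomorphic to $O_{a(c)}$ by a map that respects the chosen generators of $H_2$.
\end{lemma}

{\bf Proof.} The manifold $T^*S^2$ has one end, and its fundamental group at infinity is $\mathbb Z_2$. So $Y$ is connected and $\pi_1(Y)=\mathbb Z_2$. By (F1), after rescaling $r$ we may assume that $(Y,\alpha_Y)=(\RR P^3,\alpha)$. The sign of $\alpha$ is adjusted, if necessary, by $\vp\mapsto-\vp$.

For large $r_0$, remove the ends $r>r_0$ from the leaf and from $O_{a(c)}$. The remaining compact domains have even intersection forms, so they are symplectomorphic by (F2). The two primitives near the boundary are joined by a segment of primitives with outward Liouville fields. By ($*$), the completions are symplectomorphic. If the resulting map reverses the generator, then $a(c)=0$, and we compose it with $(\vp,\bgamma)\mapsto(-\vp,-\bgamma)$. $\blacksquare$

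\begin{lemma}\label{conn}
Every symplectomorphism $\varphi$ of $O_1$ is joined to the identity by a smooth path of symplectomorphisms. No condition at infinity is imposed on $\varphi$ or on the path.
\end{lemma}

{\bf Proof.} \textit{Step 1.} Let $\Sigma=\{\vM=\bgamma\}$ be the zero section. We show that $\Sigma'=\varphi(\Sigma)$ is isotopic to $\Sigma$ through symplectic spheres. Isotopy results of this kind, and the approach by inflation, are due to Hind and Ivrii~\cite{hi}; we prove the case that we need.

Both spheres generate $H_2$ and have positive area, so they are homologous. Put $\pi=\vM/|\vM|$, so that $d\alpha=\pi^*\sigma$ in \eref{cone}. Choose $r_0$ with $\Sigma'\subset\{r<r_0\}$, and collapse the fibres of $\pi$ on the boundary of $\{r\le r_0\}$. This symplectic cut is a closed manifold $(\overline W,\Omega)$, ruled by $\pi$, with a new symplectic section $\Sigma_\infty$. It is diffeomorphic to $S^2\times S^2$, with fibre class $F$ and
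\[
[\Sigma]=F'-F,\qquad[\Sigma_\infty]=F'+F .
\]
Since $\Sigma$ has positive area, (F3) applies.

Choose a path $J_s$, $0\le s\le1$, of tame structures for which $\Sigma_\infty$ is holomorphic, such that $\Sigma$ is $J_0$-holomorphic and $\Sigma'$ is $J_1$-holomorphic. By (F3) and positivity of intersections, we obtain fibrations $\pi_s:\overline W\to\Sigma_\infty\cong S^2$ with symplectic fibres. The spheres $\Sigma$ and $\Sigma'$ are positively transverse sections of $\pi_0$ and $\pi_1$ respectively. The fibres of $\pi_s$ in $\overline W\setminus\Sigma_\infty$ are contractible. Hence $\Sigma$ and $\Sigma'$ are joined by a smooth family of sections $\Sigma^s$ of $\pi_s$ that avoid $\Sigma_\infty$.

For $k\ge0$ the forms
\[
\Omega_{s,k}=\frac{\Omega+k\,\pi_s^*\sigma}{1+k}
\]
are symplectic, because $\Omega\wedge\pi_s^*\sigma>0$, and they have period 1 on $[\Sigma]$. The sphere $\Sigma^s$ is symplectic for all $k$ if $s=0$ or $s=1$, and for all $s$ if $k=k_0$ is large.

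Near $\Sigma_\infty$ we have $\pi_s^*\sigma-\pi^*\sigma=d\beta_s$, where $\beta_s$ vanishes on $\Sigma_\infty$. So in a punctured neighbourhood of $\Sigma_\infty$ the form $(1+k)\Omega_{s,k}$ has the primitive $(r+k)\alpha+k\beta_s$. As $r_1\to r_0$, its restriction to $\{r=r_1\}$ tends in $C^1$ to $(r_0+k)\alpha$, uniformly for $0\le s\le1$ and $0\le k\le k_0$. Thus, for $r_1$ close to $r_0$, the domain $\{r\le r_1\}$ contains all the $\Sigma^s$ and has convex boundary for all these forms.

Apply ($*$) in the variable $k$, with parameter $s$. It gives symplectomorphisms $\Psi_{s,k}$ of the completions onto $O_1$, with $\Psi_{s,0}=\mathrm{id}$. The required isotopy consists of the three paths $\Psi_{0,k}(\Sigma)$, $\Psi_{s,k_0}(\Sigma^s)$ and $\Psi_{1,k}(\Sigma')$, the last one traversed backwards.

\textit{Step 2.} An isotopy of symplectic spheres extends to a compactly supported Hamiltonian isotopy, so we may assume that $\varphi(\Sigma)=\Sigma$. The group of area-preserving diffeomorphisms of $S^2$ is connected, by~\cite{smale} and Moser's theorem. The group of symplectic automorphisms of the normal bundle is homotopy equivalent to $C^\infty(S^2,S^1)$, so it is connected too. Using the symplectic neighbourhood theorem, we can therefore deform the germ of $\varphi$ along $\Sigma$ until its 1-jet there is the identity.

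In a Weinstein neighbourhood of the diagonal, the graph of this germ is the graph of a closed 1-form that vanishes to second order on $\Sigma$. Scaling the form deforms the germ to the identity. Since $\Sigma$ is simply connected, all these deformations are Hamiltonian near $\Sigma$ and can be cut off. So we may assume that $\varphi$ is the identity near $\Sigma$.

\textit{Step 3.} By \eref{cone}, $O_1\setminus\Sigma$ is the part $r>1$ of $(\RR P^3\times(0,\infty),d(r\alpha))$. Extend $\varphi$ by the identity to $r\le1$. Let $m_s(y,r)=(y,sr)$. For $0<s\le1$, the map $\varphi_s=m_s^{-1}\varphi\, m_s$ is symplectic and equals the identity on a neighbourhood of $\{r\le1/s\}$. Hence it defines a symplectomorphism of $O_1$. Setting $\varphi_0=\mathrm{id}$, we obtain a smooth path. $\blacksquare$

\smallskip
{\bf Proof of Theorem~\ref{main}.} By Proposition~\ref{inv}, it suffices to prove the first assertion. By a \textit{chart} over an open interval $U$ we mean a smooth family of symplectomorphisms from the leaves $C=c$ onto $O_{a(c)}$, $c\in U$. We need a chart over $\RR$.

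Let $(W,\Omega_c)$ and $(W',\Omega'_c)$ be the families given by Lemma~\ref{triv} for $\PP$ and $\PP^a$. Let $I$ be a point or a connected component of $\{a=0\}$. Both families are constant on $I$. So Lemma~\ref{oneleaf} gives one diffeomorphism $\varphi:W\to W'$, respecting the generators, such that
\[
\delta_c=\varphi^*\Omega'_c-\Omega_c
\]
vanishes for $c\in I$. The forms $\delta_c$ are exact, since the periods agree. They are compactly supported, since $\partial_c\delta_c$ is. Hence the forms $\Omega_c+s\delta_c$, $0\le s\le1$, are symplectic for all $c$ in an open interval $U\supset I$. Moser's argument in $s$, with compactly supported primitives, gives a chart over $U$.

Thus every point lies in the interior of a closed interval which is covered by a chart and whose finite endpoints are not zeros of $a$. Any half-line of zeros lies in a single such interval. By compactness, there is a locally finite set of points $c_i$ with $a(c_i)\ne0$ that divides $\RR$ into closed intervals, each covered by a chart.

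Near $c_i$, the two adjacent charts differ by a smooth family $h_c$ of symplectomorphisms of $O_{a(c)}$. The scaling $\vp\mapsto\vp/a(c)$ turns them into symplectomorphisms of $O_1$. By Lemma~\ref{conn}, there is a smooth family that equals $h_c$ near $c_i$ and the identity for $c\ge c_i+\varepsilon$, with $\varepsilon$ as small as we wish. After composing the right-hand chart with this family, the two charts agree near $c_i$. Doing this at every $c_i$ gives a chart over $\RR$. $\blacksquare$

\section{The converse of the reducing multiplier theorem}

Consider a vector field $X$ on $\mathcal M$ for which $\dot{\vM}$ is quadratic in $\vM$, and $\vM\mapsto\dot{\bgamma}$ is a linear map onto $T_{\bgamma}S^2$ for every $\bgamma$. Here ``linear'' and ``quadratic'' mean homogeneous, with coefficients depending on $\bgamma$. For such systems, no bracket of rank 4 achieves more than the reducing multiplier method does.

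\begin{theorem}\label{converse}
The following conditions are equivalent.

{\rm(a)} Near the sphere $\vM=0$ we have $X={\mathcal N}\,\PP\,dH$ for some Poisson structure $\PP$ of constant rank 4 and some functions ${\mathcal N}>0$ and $H$.

{\rm(b)} The field $X$ has an invariant measure with positive density $\rho(\bgamma)$, a linear integral $(\vM,\vn(\bgamma))$ with $\vn$ nowhere zero, and a quadratic integral $H$ such that $\dot{\bgamma}=0$ if and only if $\partial H/\partial\vM\in\RR\vn$.

{\rm(c)} After a linear change of $\vM$, we have $X={\mathcal N}(\bgamma)\,\PP\,dH$ on all of $\mathcal M$, where ${\mathcal N}>0$, $H$ is quadratic, and $\PP$ is either the $e(3)$-bracket or the exceptional bracket.
\end{theorem}

{\bf Proof.} Condition (c) clearly implies (a). It also implies (b), with $\rho=1/{\mathcal N}$ and $\vn=\bgamma$ in the new variables.

(b)$\Rightarrow$(c). By assumption $\dot{\bgamma}=\mathbf a(\bgamma)\,\partial H/\partial\vM$, where $\mathbf a$ is a surjection with kernel $\RR\vn$. A linear change makes $\mathbf a=\bGamma$ and $\vn=\bgamma$. Then $X-\PP[0]dH$ has only an $\vM$-component, which is orthogonal to $\bgamma$ and to $\partial H/\partial\vM$. The two components of $\dot{\bgamma}$ are independent linear forms in $\vM$, so this component equals $-S\dot{\bgamma}$ with $S$ linear. Thus $X=\PP[S]dH$.

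The next step is essentially \cite[Theorem~2]{bbm}. With $\Omega$ as in \eref{leaf}, write $\rho\Omega=d(\rho\theta)+\ell\sigma$, where $\ell$ is linear in $\vM$. Invariance of the measure gives, on each level of $C$,
\[
0=L_X(\rho\,\Omega^2)=2\,dH\wedge d\ell\wedge\sigma .
\]
So $\partial\ell/\partial\vp$, which does not depend on $\vM$, is parallel to $\partial H/\partial\vp=\dot{\bgamma}$, which takes all values. Hence $\partial\ell/\partial\vp=0$ and $\rho^{-1}\PP[S]$ is a Poisson structure. Now apply Theorem~\ref{affine}.

(a)$\Rightarrow$(c). The sphere $\Sigma=\{\vM=0\}$ consists of equilibria. At each of them, the linearisation $DX$ vanishes on $T\Sigma$ and has image $T\Sigma$. Since $X$ is tangent to the symplectic foliation, so is this image. Hence $\Sigma$ lies in one leaf.

The restriction of $DX$ to the tangent space of the leaf is a Hamiltonian operator, and it is non-zero because $DX$ has rank 2. Its image is skew-orthogonal to its kernel. So some non-zero vector of $T\Sigma$ is skew-orthogonal to $T\Sigma$, and $\Sigma$ is Lagrangian. This means that on $\Sigma$ we have $\{M_i,M_j\}=0$ and the matrix $\{M_i,\gamma_j\}$ has rank 2.

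As $\Sigma$ is compact and simply connected, the foliation has no holonomy along it. So near $\Sigma$ there is a Casimir function $C_0$ with $C_0|_\Sigma=0$ and $dC_0\ne0$. Since $\PP dH=0$ on $\Sigma$, we can write
\[
H={\rm const}+\lambda(\bgamma)C_0+H_2,\qquad H_2=O(|\vM|^2).
\]
Then $\dot{\vM}={\mathcal N}C_0\{\vM,\lambda\}+O(|\vM|^2)$, which forces $d\lambda=0$. Hence $X={\mathcal N}\,\PP\,dH_2$.

Let $\tau_\varepsilon(\vM,\bgamma)=(\varepsilon\vM,\bgamma)$. Since $\tau_\varepsilon^*X=\varepsilon X$, we have
\[
X=(\tau_\varepsilon^*{\mathcal N})\,(\varepsilon\,\tau_\varepsilon^*\PP)\,d(\varepsilon^{-2}\tau_\varepsilon^*H_2).
\]
As $\varepsilon\to0$, the three factors converge with all derivatives on compact subsets of $\mathcal M$. The limits are ${\mathcal N}(0,\bgamma)$, a linear Poisson structure satisfying the hypotheses of Theorem~\ref{affine}, and the differential of a quadratic function. That theorem gives (c). $\blacksquare$

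\medskip
\textbf{The BMF system}~\cite{bfm} is the integrable case of a Chaplygin ball rolling on a fixed sphere:
\begin{equation}\label{bmfeq}
\dot{\vM}=\vM\times\bomega,\qquad\dot{\bgamma}=\bomega\times\bgamma,\qquad
\vM=\mathbf J\bomega-{\mathcal D}(\bomega,\bgamma)\bgamma .
\end{equation}
Here $\mathbf J=\mathbf I+{\mathcal D}\mathbf E$, ${\mathcal D}>0$, and $\mathbf I=\mathrm{diag}(I_1,I_2,I_3)$ is the inertia tensor, so that $0<I_i\le I_j+I_k$. Put
\[
\mathbf B=(\mathrm{tr}\,\mathbf I+{\mathcal D})\mathbf E-2\mathbf I,\qquad
\mathbf Q=\mathbf B-2{\mathcal D}\mathbf E .
\]
The matrix $\mathbf B$ is positive definite, and the eigenvalues of $\mathbf Q$ are
\[
q_i=I_j+I_k-I_i-{\mathcal D}.
\]
The system has the integrals $(\vM,\bomega)$, $\vM^2$ and $C=(\vM,\mathbf B\bgamma)$, and an invariant measure with density depending only on $\bgamma$ \cite{bfm,ts1}.

Tsiganov~\cite{ts1} wrote \eref{bmfeq} in conformally Hamiltonian form. His Hamiltonian is proportional to
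\begin{equation}\label{ham}
H=\frac12(\mathrm{tr}\,\mathbf I+{\mathcal D})(\vM,\bomega)-\vM^2 .
\end{equation}
In our notation, the denominator of his multiplier contains the factor $\sum_i q_jq_kB_{ii}\gamma_i^2$, which has zeros unless $\mathbf Q$ is definite. We show that no other choice of rank 4 bracket, Hamiltonian and multiplier removes this singularity.

\begin{theorem}\label{bmf}
Let $I_1,I_2,I_3$ be distinct. The system \eref{bmfeq} is conformally Hamiltonian on $\mathcal M$, with a positive multiplier and a Poisson structure of constant rank 4, if and only if $q_1,q_2,q_3$ are all positive or all negative. In that case it becomes conformally Hamiltonian with respect to the $e(3)$-bracket after a global linear change of $\vM$.
\end{theorem}

{\bf Proof.} Write $\bomega=\vv+s\bgamma$ with $\vv\perp\bgamma$, and put $b=(\mathbf I\bgamma,\mathbf B\bgamma)>0$. Then
\[
\dot{\bgamma}=\vv\times\bgamma,\qquad\vM=\mathbf J\vv+s\mathbf I\bgamma,\qquad
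s=b^{-1}\big(C-(\mathbf J\vv,\mathbf B\bgamma)\big),
\]
so $(\vv,C)$ are linear coordinates on $\RR^3(\vM)$. Using the identity $\mathbf I(\vv\times\bgamma)=(\mathrm{tr}\,\mathbf I)\,\vv\times\bgamma-\mathbf I\vv\times\bgamma-\vv\times\mathbf I\bgamma$, we rewrite the first equation of \eref{bmfeq} as
\[
\mathbf J\dot{\vv}+\dot s\,\mathbf I\bgamma=\mathbf J\vv\times\vv-s\,\mathbf Q\vv\times\bgamma-\frac{s^2}2\,\mathbf B\bgamma\times\bgamma,\qquad\dot{\vv}\perp\bgamma .
\]
Let $C\Lambda\vv$ be the part of $\dot{\vv}$ that is bilinear in $C$ and $\vv$. The operator $\Lambda$ on $T_{\bgamma}S^2$ is determined by
\begin{equation}\label{lam}
b\,\mathbf J\Lambda\vv+\bxi(\vv)\times\bgamma\in\RR\,\mathbf I\bgamma,\qquad
\bxi(\vv)=\mathbf Q\vv-b^{-1}(\mathbf J\vv,\mathbf B\bgamma)\mathbf B\bgamma .
\end{equation}

\textit{Sufficiency.} Let $\mathbf Q$ be definite. Then $(\mathbf Q^{-1}\mathbf B\bgamma,\bgamma)\ne0$, so $\mathbf Q\vv\in\RR\mathbf B\bgamma$ only for $\vv=0$. The integral \eref{ham} has $\partial H/\partial\vM=\mathbf Q\vv+s\mathbf B\bgamma$. Hence condition (b) of Theorem~\ref{converse} holds, and therefore so does (c), with Casimir function $C$.

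Suppose that the bracket in (c) is the exceptional one. Then all leaves carry the form $d\theta$, and $H=\pm\frac12|\vp-C\eta|^2+C^2V$ for a metric, a 1-form $\eta$ and a function $V$ on $S^2$. The bilinear part of the acceleration is proportional to the Lorentz force of $C\,d\eta$. By Stokes' theorem $d\eta$ vanishes at some point, and there $\Lambda=0$. Since $(\mathbf I\bgamma,\bgamma)>0$, formula \eref{lam} then gives $\bxi(\vv)\times\bgamma=0$ for all $\vv$. This is impossible, as $\bxi$ is injective. So the bracket is that of $e(3)$.

\textit{Necessity.} We first show that every linear integral $(\vM,\vn)$ is a constant multiple of $C$. Taking $\bomega=\bgamma$ gives $\vn\perp\mathbf I\bgamma\times\bgamma$. So, on the set $\gamma_1\gamma_2\gamma_3\ne0$, the integral has the form $x(\bgamma)(\vM,\bgamma)+y(\bgamma)C$. At $\vM=\bgamma\times\mathbf J\bgamma$ both $(\vM,\bgamma)$ and $C$ vanish, and the time derivative of the integral equals
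\[
2x\,(\bgamma\times\vM,\bomega)=2x\,s\,(\mathbf I\bgamma,\bgamma).
\]
If $s=0$, then $\bomega=\mathbf J^{-1}\vM$ and so $(\bgamma\times\mathbf J\bgamma,\mathbf J^{-1}\bgamma)=0$. But this expression is a non-zero multiple of $\gamma_1\gamma_2\gamma_3$. Hence $s\ne0$ and $x=0$. It follows that $dy=0$, which proves the claim.

Now assume that (a) holds, and let $H$ be the integral provided by (b). In the coordinates $(\vv,C)$, the derivative $\partial H/\partial\vv$ vanishes exactly when $\vv=0$. So $H=\frac12G(\vv,\vv)+C^2V$ with $G$ non-degenerate. As $S^2$ has no line field, $G$ is definite.

The terms of $\dot H=0$ that are linear in $C$ give $G(\Lambda\vv,\vv)=0$. Hence at each point either $\Lambda=0$ or $\det\Lambda>0$. At $\bgamma=(0,0,1)$, formula \eref{lam} gives
\[
\Lambda=\frac1b\left(\begin{array}{cc}0&-q_2/J_1\\ q_1/J_2&0\end{array}\right).
\]
Since $q_1\ne q_2$, we conclude that $q_1q_2>0$. The other two axes give $q_2q_3>0$ and $q_3q_1>0$. $\blacksquare$

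\section*{Conclusion and discussion}

The period function is a complete invariant of convex Poisson structures, and it singles out the $e(3)$-bracket among them. For the brackets of~\cite{bbm} the criterion reduces to the single inequality $\kappa\ne0$. It holds for the Chaplygin ball and the Veselova system, but not for all $g$ and $f$.

For homogeneous systems, every Hamiltonisation of rank 4 can be replaced by one of Chaplygin type. For the BMF system with distinct moments of inertia, the answer to Question~1 of~\cite{bbm} therefore depends on the mass distribution: it is positive exactly when $\mathbf Q$ is definite.

\medskip
Two problems are left open here.

1. On $\RR^6$ we have treated only the brackets $\PP_{g,f}$ (Proposition~\ref{six}). Is there an analogue of Theorem~\ref{main} for arbitrary brackets with two Casimir functions and singular leaves?

2. The obstruction in Theorem~\ref{bmf} comes from a neighbourhood of $\vM=0$. For indefinite $\mathbf Q$, is the BMF system conformally Hamiltonian on a single level $C=c\ne0$?

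\end{document}
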